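\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GBr}{GBr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\BBU}{\mathrm{BBU}}
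\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fU}{\mathfrak{U}}

\begin{document}

\title{Operator structure groups and the generalized Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ershov represented the elements of a generalized Brauer group by bundles whose
structure group consists of Hilbert space operators and carries the norm topology.
We find the exact range of representations of this kind. A local system of
$\KU$-modules on a finite simply connected complex is the fiberwise $K$-theory of a
bundle of $C^*$-algebras with such a structure group, acting by conjugation, if and
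only if it is a retract of a finite extension of constant systems twisted by
Dixmier--Douady classes. We also prove a version for every finite complex. It follows
that many higher twists of $K$-theory, of finite and of infinite order, are represented
in this way, while some elements of the generalized Brauer group are not. On a
suspension, a twist is represented precisely when its clutching class is congruent to
a line bundle modulo every prime.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

This paper determines which twisted forms of $K$-theory come from bundles whose
structure group is a group of operators with the norm topology. We first recall the
origin of the question.

Let $X$ be a finite connected complex. By Serre's theorem \cite{Gr}, each element of
$\Br(X)=H^3_{tors}(X;\ZZ)$ comes from a bundle with structure group $\PU(k)$. An
arbitrary class $\delta\in H^3(X;\ZZ)$ comes from a bundle $\cK_\delta$ of compact
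operators with structure group $\PU(H)$. These are the classical twists of
$K$-theory. The orientable twists form the larger group
$$
\Tw(X)=[X,\BBU_\otimes],
$$
for which Atiyah and Segal \cite{AS} asked for a geometric model. We write $\GBr(X)$
for its torsion subgroup, the generalized Brauer group.

Ershov \cite{E} introduced this group together with certain groups of operators
$\N_k^\times$. His main theorem says that each generalized Brauer class is represented
by an $\N_k^\times$-bundle, and he proposed to obtain higher twists from the action
of $\N_k^\times$ by conjugation. His argument identifies an additive delooping with a
multiplicative one. As we explain in Subsection \ref{ss:N}, what the
$\N_k^\times$-bundles represent are the extensions of finite order of the constant
local system $\KU$ by itself.

Later Dadarlat and Pennig \cite{DP1,DP2} represented all twists by bundles with fiber
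$\mathcal O_\infty\otimes\cK$. In \cite{DP3} they represented $\GBr(X)$ by bundles
with fibers $M_k(\mathcal O_\infty)$. For the UHF version on suspensions, the possible
sizes $k$ are found in \cite{E2}. In these papers the structure group has the topology
of pointwise convergence. The norm topology, in which an automorphism group is a
Banach--Lie group, is far more rigid. To our knowledge it has remained undetermined
what this topology can represent.

Call a local system of $\KU$-modules \emph{projectively unipotent} if it is obtained
from constant systems by classical twisting, finitely many extensions, and retracts.
Our main result, Theorem \ref{main}, says that \emph{every projectively unipotent
system is the fiberwise $K$-theory of a bundle of $C^*$-algebras with norm-continuous
transition functions, and that on a simply connected base no other system is}. The
second assertion needs no hypothesis on the fiber. Thus the two-step torsion systems
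of \cite{E} are replaced by systems of any finite length and any order, and this range
is optimal. Over an arbitrary finite complex we obtain the same criterion for
separable fibers with finitely generated $K$-groups, provided the fundamental group
does not permute the irreducible representations of the fiber.

The last section applies this to twists. One would like every element of $\GBr(X)$ to
be represented, but this is false from dimension five on. For $X=S^4\cup_k e^5$ we
have $\GBr(X)=\ZZ/k$, and exactly the nilpotent residues are represented. Theorem
\ref{susp} gives the answer for all suspensions of connected complexes. On
$S^2\times S^3$, in contrast, all twists are represented. On any simply connected
complex, the represented twists have finite index in the group of twists that vanish
on spheres of dimension at least four (Theorem \ref{index}).

For the construction we localize a category of bundles, as Uuye \cite{U} and Land and
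Nikolaus \cite{LN} did for $C^*$-algebras. The converse rests on the approximation of
derivations by multipliers of ideals, which goes back to Elliott \cite{El} and
Pedersen \cite{P1}.

\section{Bundles with an operator structure group}

Here we fix the class of bundles, recall their $K$-theory, and describe the bundles of
\cite{E} in these terms. We then state the main theorem.

Throughout, $X$ is a finite connected simplicial complex, $H$ is a separable
infinite-dimensional Hilbert space, and $\cK=\cK(H)$. Ideals are closed and two-sided,
and tensor products of $C^*$-algebras are minimal.

\subsection{Basic definitions}

The group $\Aut(A)$ of a $C^*$-algebra $A$ always carries the metric
$\|\alpha-\beta\|$. We use the following classical facts (\cite{KR}; \cite{P2},
\S\S\,8.6, 8.7). If $\|\alpha-\id\|<2$, then $\alpha=\exp\partial$ for a bounded
$*$-derivation $\partial$. If $\|\alpha-\id\|<1$, the logarithmic series gives such a
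$\partial$. Every $*$-derivation equals $\ad(ih)$ for some $h=h^*\in A^{**}$ with
$\|h\|\le\|\partial\|$. Consequently $\Aut(A)$ is a Banach--Lie group, and
$\alpha\mapsto\alpha\otimes\id_D$ is continuous for each $C^*$-algebra $D$.

\begin{definition}
A \emph{norm bundle} $\cA$ is a locally trivial bundle with fiber a $C^*$-algebra $A$
and structure group $\Aut(A)$. Its algebra of sections is denoted by $\Gamma\cA$.
\end{definition}

\begin{remark}
A group of unitary operators which normalizes $A$, taken with the norm topology, maps
continuously to $\Aut(A)$. Conversely, the canonical implementation on the standard
form of $A^{**}$ \cite{H} sends $\exp\ad(ih)$ to $e^{ih}Je^{ih}J$. It therefore
identifies $\Aut(A)$ with a norm-closed group of unitaries acting on $A$ by
conjugation. So norm bundles are exactly the bundles associated with such groups of
operators.
\end{remark}

An automorphism is \emph{pointwise inner} if it fixes the equivalence class of every
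irreducible representation. It then preserves every ideal. Pointwise inner
automorphisms form an open normal subgroup of $\Aut(A)$. A norm bundle is
\emph{pointwise inner} if its structure group reduces to this subgroup, that is, if
$\pi_1(X)$ acts trivially on the spectrum $\widehat A$. This is automatic when $X$ is
simply connected.

\subsection{Reminder: local systems of $\KU$-modules}

Let $\fD(X)$ be the stable $\infty$-category of functors from $X$ to $\KU$-module
spectra. We write $[L,M]$ for homotopy classes of morphisms and $\otimes$ for the
product over $\KU$. A module and the constant system with that fiber are denoted by
the same letter, and likewise for algebras and trivial bundles. A triangulated
subcategory is \emph{thick} if it is closed under retracts, and \emph{localizing} if
it is closed under sums.

$K$-theory is a lax monoidal functor from $C^*$-algebras to $\KU$-modules
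\cite{J,BEL}. Apply it to the sections of a bundle $\cA$ over the closed simplices of
$X$. All restriction maps become equivalences, so we obtain a local system $\bK(\cA)$
with fiber $K(A)$. We say that $\cA$ \emph{represents} this system. The
Mayer--Vietoris property gives
$$
[\KU,\bK(\cA)]=K_0(\Gamma\cA).
$$
The functor $\bK$ preserves pull-backs along fiberwise surjections and takes closures
of directed unions to colimits. It also preserves the tensor product with a bundle
with fiber $\cK$. Each of these properties is checked on fibers.

A twist $\tau\in\Tw(X)$ determines a system $\KU_\tau$ with fiber $\KU$, and
$\KU_{\sigma+\tau}\simeq\KU_\sigma\otimes\KU_\tau$. The group $H^3(X;\ZZ)$ is a direct
summand of $\Tw(X)$, and $\KU_\delta\simeq\bK(\cK_\delta)$ for a suitable sign
convention \cite{ABG,AGG}.

\begin{definition}
A system $V\otimes\KU_\delta$, where $V$ is any $\KU$-module and
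$\delta\in H^3(X;\ZZ)$, is called \emph{elementary}. The thick subcategory generated
by the elementary systems is denoted by $\fU(X)$, and its objects are called
\emph{projectively unipotent}. The localizing subcategory generated by the
$\KU_\delta$ is denoted by $\fL(X)$; it contains $\fU(X)$.
\end{definition}

A system is \emph{of finite type} if $\pi_0$ and $\pi_1$ of its fiber are finitely
generated. Since $X$ is finite, such a system is a compact object of $\fD(X)$. We need
the following fact from \cite{N}, \S\,2.

\begin{lemma}\label{neeman}
Let $\mathcal G$ be a set of compact objects. A morphism from a compact object to an
object of the localizing subcategory generated by $\mathcal G$ factors through an
object of the thick subcategory generated by $\mathcal G$. In particular, a system of
finite type in $\fL(X)$ lies in the thick subcategory generated by the $\KU_\delta$.
\end{lemma}

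We shall use one operation for which norm continuity is essential. For a set $S$, let
$\Pi\cA$ be the bundle with fiber $\ell^\infty(S,A\otimes\cK)$ on which the transition
functions of $\cA$ act coordinatewise. This is again a norm bundle. $K$-theory
commutes with products of stable algebras (\cite{WY}, Proposition 2.7.12), so the
coordinate maps give
\begin{equation}\label{power}
\bK(\Pi\cA)\simeq\bK(\cA)^S .
\end{equation}

\subsection{The bundles with structure group $\N_k^\times$}\label{ss:N}

The algebra $\N_k$ of \cite{E} consists of the operators on $\CC^k\otimes H$ that
commute with $M_k(\CC)\otimes1$ modulo compact operators. Its quotient by the compact
operators is the Calkin algebra $\mathcal C(H)$. An $\N_k^\times$-bundle $P$ therefore
gives a bundle $\mathcal M$ of free $\mathcal C(H)$-modules of rank one, and a class
$$
\xi(P)=[\mathcal M]\in K_0(C(X)\otimes\mathcal C(H))\cong K^1(X).
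$$
By Kuiper's theorem, $\B\N_k^\times$ is the homotopy fiber of the diagonal map
$$
\B\GL_1(\mathcal C(H))^0\to\B\GL_k(\mathcal C(H))^0,
$$
that is, of multiplication by $k$ on $\SU\simeq\BBU_\oplus$. So the classes $\xi(P)$
are exactly the elements of $K^1(X)$ killed by $k$.

The unitary group of $\N_k$, a deformation retract of $\N_k^\times$, acts by
conjugation on the algebra $M_k(\CC)\otimes1+\cK(\CC^k\otimes H)$. After trivializing
the Hilbert bundle, the associated norm bundle becomes an extension of the trivial
bundle $M_k(\CC)$ by the trivial bundle $\cK$. Its Busby map sends $e_{11}$ to a
projection with range $\mathcal M$. It therefore represents the extension
$\KU\to L\to\KU$ of class $\pm\xi(P)$. In our language, \cite{E} proves that every
extension of $\KU$ by $\KU$ of finite order is represented by a norm bundle.

\begin{remark}
The torsion of $K^1(X)$ should be distinguished from $\GBr(X)$. The generator of
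$H^3(\SU;\ZZ)$ has square zero, so a Brauer class $\delta$ with $\delta^2\ne0$ is not
the three-dimensional class of any $\xi(P)$. Moreover, the twisted $K$-group proposed
in \cite{E}, \S\,3.4, is $K_1(\Gamma\End\mathcal M)$. By Morita invariance this is
$K^0(X)$ for every $P$.
\end{remark}

\begin{remark}\label{AP}
If no action on an algebra is required, the statement about $\GBr(X)$ is easy to
repair. Let $G_k$ be the product of $\U(H)/\mu_k$, where $\mu_k$ is the group of $k$th
roots of unity, with the universal cover of $\N_k^\times$. The spectra
$\mathrm{bsu}_\oplus$ and $\mathrm{bsu}_\otimes$ are equivalent at each prime
\cite{AP}; compare the use of this fact in \cite{DMP}. Hence
$$
\B G_k\simeq K(\ZZ/k,2)\times\Omega^\infty(\mathrm{bsu}_\oplus/k)
$$
is the fiber of multiplication by $k$ on $\BBU_\otimes$. So the twists coming from
$G_k$-bundles are exactly those killed by $k$. This produces no bundle of algebras
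with the required twisted $K$-theory.
\end{remark}

\subsection{The representation theorem}

\begin{theorem}\label{main}
Let $X$ be a finite connected complex.

\smallskip\noindent
{\rm 1)} Every projectively unipotent system $L$ on $X$ is represented by a norm
bundle. If $L$ is of finite type, the bundle can be chosen pointwise inner, with a
separable fiber of type {\rm I}.

\smallskip\noindent
{\rm 2)} Conversely, let $\cA$ be a norm bundle with fiber $A$. Then $\bK(\cA)$ is
projectively unipotent in each of the following cases:
\begin{itemize}
\item[\rm(a)] the structure group of $\cA$ reduces to the identity component of
$\Aut(A)$, as it always does when $X$ is simply connected;
\item[\rm(b)] $\cA$ is pointwise inner, $A$ is separable, and $K_*(A)$ is finitely
generated.
\end{itemize}
\end{theorem}

Part 1) is proved in Section \ref{s:con} and part 2) in Section \ref{s:str}.

\begin{remark}
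Some condition on the monodromy is needed in part 2). The bundle over $S^1$ with fiber
$\CC^2$ whose monodromy exchanges the summands represents a system that is not
projectively unipotent. We do not classify the systems represented by bundles whose
monodromy moves points of $\widehat A$.
\end{remark}

\section{Construction of the bundles}\label{s:con}

A mapping cone of an arbitrary bundle map need not be locally trivial. In this section
we equip the bundles with a substitute for a connection, so that cones exist. We then
show that enough morphisms remain.

\subsection{Bundles with a transport}

\begin{definition}
A \emph{transport} on a norm bundle $\cA$ is a germ, along the diagonal of
$X\times X$, of a family of $*$-isomorphisms $T(x,y)\colon\cA_y\to\cA_x$ that is
norm-continuous in the charts and satisfies $T(x,x)=\id$. A \emph{morphism}
$(\cA,T)\to(\cA',T')$ is a family of $*$-homomorphisms $f_x$ with
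$f_xT(x,y)=T'(x,y)f_y$ near the diagonal. The resulting category is denoted by $\fB$.
\end{definition}

To avoid questions of size, we bound the cardinalities of all algebras, modules and
index sets by a strong limit cardinal, chosen large enough for the given system $L$.

Every norm bundle has a transport, because the diagonal is a deformation retract of a
neighborhood. Trivial bundles are given the identity transport. For fixed $y$, the
maps $T(\cdot,y)$ form a chart near $y$, and in these charts any finite diagram in
$\fB$ is constant. Hence kernels and pull-backs exist in $\fB$ and are formed
fiberwise. Unitization, tensor products and $\Pi$ are also defined on $\fB$.

Call a morphism a \emph{weak equivalence} if it induces isomorphisms on the $K$-groups
of the fibers. Let $\fB_\infty$ be the $\infty$-categorical localization of $\fB$ at
the weak equivalences, and let $[\cA,\cB]$ denote morphisms in its homotopy category.

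\begin{lemma}\label{stable}
The $\infty$-category $\fB_\infty$ is stable, and $\bK$ induces an exact functor
$\fB_\infty\to\fD(X)$. Every element of $[\cA,\cB]$ has the form $fs^{-1}$, where
$s\colon\cA'\to\cA$ is a weak equivalence and $f\colon\cA'\to\cB$ is a morphism.
\end{lemma}

\begin{proof}
Take the fiberwise surjections as fibrations and $C[0,1]\otimes\cA$ as path objects.
A fibration is a weak equivalence exactly when the fibers of its kernel have zero
$K$-theory, and this property is preserved by pull-back. So $\fB$ is a category of
fibrant objects, and the last assertion is Brown's description of its homotopy
category \cite{B}.

The localization of such a category has finite limits, and pull-backs along fibrations
remain pull-backs in it. A functor which inverts weak equivalences, and preserves these
pull-backs and the final object, induces a functor preserving finite limits
(\cite{Ci}, Proposition 7.5.6). This applies to $\bK$.

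The zero bundle is a zero object of $\fB_\infty$, and the loop functor is
$\Omega=C_0(\mathbb R)\otimes-$. Tensor $\cA$ with the reduced Toeplitz extension
$0\to\cK\to\mathcal T_0\to C_0(\mathbb R)\to0$. The middle term has zero fiberwise
$K$-theory, so $\Omega^2\cA\simeq\cK\otimes\cA\simeq\cA$, naturally in $\cA$. Thus
$\Omega$ is an equivalence and $\fB_\infty$ is stable.
\end{proof}

\subsection{Morphisms out of elementary bundles}

Call $\cA\in\fB$ \emph{good} if the map $[\cA,\cB]\to[\bK(\cA),\bK(\cB)]$ is bijective
for all $\cB$. The next proof combines Kato's parallel transport of projections with
Connes' $2\times2$ matrix trick.

\begin{lemma}\label{unit}
The trivial bundle $\CC$ is good.
\end{lemma}

\begin{proof}
We construct an inverse to the map $\Phi\colon[\CC,\cB]\to K_0(\Gamma\cB)$,
$f\mapsto f_*[1]$.

Let $p\in\Gamma\cB$ be a projection, and put $q=T(x,y)p(y)$. The element
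$$
z=p(x)q+(1-p(x))(1-q)
$$
of the unitization of $\cB_x$ equals $1$ on the diagonal, so it is invertible nearby.
The unitary $w=z|z|^{-1}$ satisfies $wqw^*=p(x)$. Let $\cB_p$ be the bundle $M_2(\cB)$
with the transport $\Ad\diag(1,w)\circ(T\otimes\id)$. We have morphisms
$$
j\colon\cB\to\cB_p,\quad b\mapsto\diag(b,0),\qquad
i\colon\CC\to\cB_p,\quad 1\mapsto\diag(0,p),
$$
and $j$ is a weak equivalence. Put $\langle p\rangle=j^{-1}i\in[\CC,\cB]$. Then
$\Phi\langle p\rangle=[p]$.

The construction is natural: $f\circ\langle p\rangle=\langle f(p)\rangle$ for each
morphism $f$ of $\fB$. The two evaluations $C[0,1]\otimes\cB\to\cB$ agree in the
homotopy category. Hence homotopic morphisms agree there, and homotopic projections
give the same element. If $p$ is preserved by $T$, then $w=1$, and a rotation shows
that $\langle p\rangle$ is the class of the morphism $1\mapsto p$.

Identify $[\CC,M_n(\cB)]$ with $[\CC,\cB]$ through the corner embedding. By
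naturality, $\langle(p,p')\rangle\in[\CC,\cB\oplus\cB]$ has components
$\langle p\rangle$ and $\langle p'\rangle$. The block sum $\cB\oplus\cB\to M_2(\cB)$
is homotopic on each summand to the corner embedding. Therefore
$\langle p\oplus p'\rangle=\langle p\rangle+\langle p'\rangle$.

For bundles with unital fibers we thus obtain a natural homomorphism
$\Psi\colon K_0(\Gamma\cB)\to[\CC,\cB]$. Both functors take the split sequence
$\cB\to\cB^+\to\CC$ to a split exact sequence, so $\Psi$ extends naturally to all
$\cB$. We have $\Phi\Psi=\id$ and $\Psi[1]=\id_\CC$. Both functors invert weak
equivalences, so $\Psi$ is also natural on the homotopy category. For
$f\in[\CC,\cB]$ this gives $\Psi\Phi(f)=\Psi(f_*[1])=f\circ\Psi[1]=f$.
\end{proof}

\begin{lemma}\label{sum}
For each set $S$ the trivial bundle $c_0(S)$ is good.
\end{lemma}

\begin{proof}
We must invert $\Phi_S\colon[c_0(S),\cB]\to K_0(\Gamma\cB)^S$. By \eqref{power} and
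Lemma \ref{unit}, the target is naturally isomorphic to $[\CC,\Pi\cB]$. Let $e_s$ be
the minimal projections of $c_0(S)$. Consider the morphism
$$
m\colon c_0(S)\otimes\Pi\cB\to\cB\otimes\cK\otimes\cK(\ell^2S),\qquad
e_s\otimes b\mapsto b_s\otimes e_{ss},
$$
and let $c$ be a corner embedding of $\cB$ into the same target. The functor
$c_0(S)\otimes-$ preserves weak equivalences, so for $f\in[\CC,\Pi\cB]$ we can put
$$
\Psi_S(f)=c^{-1}\circ m\circ(\id\otimes f).
$$
This is natural in $\cB$. Restriction to the summands of $c_0(S)$ shows that
$\Phi_S\Psi_S=\id$.

For $\cB=c_0(S)$, the element $\Phi_S(\id)$ corresponds to the constant projection
$(e_s\otimes e)_{s\in S}$, where $e\in\cK$ has rank one. Its image under $\Psi_S$ is
the morphism $e_s\mapsto e_s\otimes e\otimes e_{ss}$ followed by $c^{-1}$. Rotating in
each summand, we see that this is the identity. Naturality now gives
$\Psi_S\Phi_S=\id$ as before.
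\end{proof}

\begin{lemma}\label{twist}
If $\cA$ is good, so is $\cA\otimes\cK_\delta$.
\end{lemma}

\begin{proof}
Choose a transport on $\cK_\delta$, and give the conjugate bundle the conjugate
transport. The homomorphism $\PU(H)\to\U(H\otimes\overline H)$ is norm-continuous. So
$\cK_\delta\otimes\overline{\cK_\delta}=\cK(\mathcal H)$ for a Hilbert bundle
$\mathcal H$ with a unitary transport. The natural weak equivalences
$$
\cB\longrightarrow\cB\otimes\cK(\CC\oplus\mathcal H)\longleftarrow
\cB\otimes\cK(\mathcal H)
$$
show that $-\otimes\cK_\delta$ is an autoequivalence of $\fB_\infty$. The functor
$\bK$ carries it to the autoequivalence $-\otimes\KU_\delta$ of $\fD(X)$.
\end{proof}

\subsection{Extensions and retracts}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm 1)}]
By the five lemma, good objects form a triangulated subcategory, and $\bK$ is fully
faithful on it. So the systems represented by good objects form a triangulated
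subcategory of $\fD(X)$. By Lemmas \ref{sum} and \ref{twist}, it contains the sums
$\bigoplus_S\KU_\delta$. The graded ring $\pi_*\KU$ has global dimension one, so every
$\KU$-module is the cofiber of a map between sums of shifts of $\KU$. Hence this
subcategory contains the elementary systems.

It follows that $L$ is the image of an idempotent $e$ of $\bK(\cA)$ for some good
$\cA$. Write $e=\bK(f)\bK(s)^{-1}$ with $s,f\colon\cA'\to\cA$ as in Lemma
\ref{stable}. Let $\sigma$ be the endomorphism $e_n\mapsto e_{n+1}$ of
$c_0(\mathbb N)$, and form in $\fB_\infty$ the cofiber of
$$
\id\otimes s-\sigma\otimes f\colon\
c_0(\mathbb N)\otimes\cA'\longrightarrow c_0(\mathbb N)\otimes\cA .
$$
It represents the mapping telescope of $e$, which is $L$.

Now let $L$ be of finite type. By Lemma \ref{neeman}, it lies in the thick subcategory
generated by the $\KU_\delta$, so Lemma \ref{sum} is not needed. The remaining
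constructions use only ideals, extensions, changes of transport, and tensor products
with bundles of compact operators or with fixed separable type I algebras. These
operations preserve the class of pointwise inner bundles with separable type I fibers.
Indeed, the spectrum of an extension is the union of the spectra of the ideal and the
quotient, and the spectrum of such a tensor product is the product of the spectra. So
the whole argument can be carried out in the corresponding full subcategory of $\fB$.
\end{proof}

\section{The structure of a norm bundle}\label{s:str}

We turn to the converse. First we find a transfinite composition series whose
subquotients represent elementary systems. Then we use \eqref{power} to replace it, on
the level of $K$-theory, by a finite one.

\subsection{Two lemmas on automorphisms}

We use two theorems about a separable $C^*$-algebra $A\neq0$. Here $M(I)$ denotes the
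multiplier algebra of $I$.
\begin{itemize}
\item If $\alpha\in\Aut(A)$ is pointwise inner, there are a nonzero ideal $I$ and a
unitary $v\in M(I)$ with $\|\alpha|_I-\Ad v\|<2$ (\cite{OP}, Theorem 6.6; see also
\cite{KM}, Theorem 2.13).
\item For a $*$-derivation $\partial$ of $A$ and $\varepsilon>0$, there are an
essential ideal $I$ and $h=h^*\in M(I)$ with $\|\partial|_I-\ad(ih)\|<\varepsilon$
\cite{P1}.
\end{itemize}

\begin{lemma}\label{approx}
Let $A$ be separable, $\alpha\in\Aut(A)$ pointwise inner, and $\varepsilon>0$. Then
$\|\alpha|_I-\Ad u\|\le\varepsilon$ for some essential ideal $I$ and some unitary
$u\in M(I)$.
\end{lemma}

\begin{proof}
By the first theorem, each nonzero ideal contains a nonzero ideal on which
$\alpha=\Ad v\circ\exp\partial$. For $*$-derivations one has
$\|\exp\partial-\exp\partial'\|\le\|\partial-\partial'\|$. So by the second theorem,
$\alpha$ is within $\varepsilon$ of $\Ad(ve^{ih})$ on a smaller nonzero ideal. Take a
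maximal family of mutually orthogonal nonzero ideals $I_\nu$ on which such an
approximation exists. Their sum is essential, and its multiplier algebra is
$\prod M(I_\nu)$.
\end{proof}

Let $X_1,\dots,X_n$ be the closed simplices of $X$. Cocycles will be taken with
respect to this cover.

\begin{lemma}\label{close}
Let $I$ be any $C^*$-algebra. Two continuous $\Aut(I)$-valued cocycles with
$\|g_{ij}(x)-g'_{ij}(x)\|<4^{-n}$ for all $i,j,x$ define isomorphic norm bundles.
\end{lemma}

\begin{proof}
We construct inductively maps $h_i\colon X_i\to\Aut(I)$ with
$g'_{ij}=h_ig_{ij}h_j^{-1}$ and $\|h_i-\id\|\le4^{i-n}$. Put $h_1=\id$. The formulas
$h_i=g'_{ij}h_jg_{ij}^{-1}$, $j<i$, agree on overlaps and define $h_i$ on a closed
subset of $X_i$. On this subset $\|h_i-\id\|\le2\cdot4^{i-1-n}\le1/2$. So $\log h_i$
takes values in the ball of radius $4^{i-n}$ in the Banach space of $*$-derivations.
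Extend it to $X_i$ with values in this ball by Dugundji's theorem, and exponentiate.
\end{proof}

\subsection{A composition series}

In a pointwise inner bundle, each ideal $J$ of the fiber defines a subbundle
$\mathcal J$.

\begin{proposition}\label{ideal}
Let $\cA$ be a pointwise inner norm bundle with separable fiber $A\ne0$. There are a
nonzero ideal $J\subset A$ and a class $\delta\in H^3(X;\ZZ)$ such that
$\mathcal J\otimes\cK\cong J\otimes\cK_\delta$.
\end{proposition}

\begin{proof}
Let $\fF$ be a maximal family of nonzero ideals of $A\otimes\cK$ closed under finite
intersections. By maximality, an ideal that meets each member of $\fF$ nontrivially
belongs to $\fF$. In particular, all essential ideals do. Form the direct limit
$$
Q=\varinjlim_{I\in\fF}M(I)
$$
under restriction to smaller ideals. This is a variant of the local multiplier
algebra. We write $\bar u$ for the image in $Q$ of $u\in M(I)$.

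Each $I\in\fF$ has the form $J\otimes\cK$, so $Q$ contains the bounded operators on
$H$ as a unital subalgebra. The unitary group of $M(I)$ is contractible in the norm
topology \cite{CH}. A continuous map from a compact space to $\U(Q)$ can be uniformly
approximated by continuous maps that lift to some $\U(M(I))$. Hence $\U(Q)$ is weakly
contractible, and
\begin{equation}\label{PU}
\PU(H)\longrightarrow\PU(Q):=\U(Q)/\U(1)
\end{equation}
is a weak homotopy equivalence.

Let $d$ be the quotient metric on $\PU(Q)$; it is complete. For pointwise inner
automorphisms of members of $\fF$, put
$|\alpha-\beta|=\inf_{I\in\fF}\|(\alpha-\beta)|_I\|$. We claim that for unitaries
$u,v\in M(I)$,
\begin{equation}\label{metric}
d(\bar u,\bar v)\le|\Ad u-\Ad v|\le2\,d(\bar u,\bar v).
\end{equation}
The second inequality is clear. For the first we may take $v=1$. Let $\lambda,\mu$ lie
in the spectrum of $\bar u$. Choose continuous functions $f,g$ supported within $\eta$
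of $\lambda,\mu$ respectively, with $f(\lambda)=g(\mu)=1$. Since $f(\bar u)\ne0$, we
have $f(u)I'\ne0$ for every $I'\in\fF$ contained in $I$. Thus the ideal generated by
$f(u)I$ meets every member of $\fF$, and so belongs to $\fF$. The same holds for $g$.
The product of these two ideals is therefore nonzero, and there is an element
$a\in f(u)Ig(u)$ of norm one. It satisfies $\|ua-\lambda a\|\le\eta$ and
$\|au-\mu a\|\le\eta$, whence
$$
|\lambda-\mu|\le2\eta+\|(\Ad u-\id)|_I\|.
$$
Letting $\eta\to0$ and shrinking $I$, we find that the spectrum of $\bar u$ has
diameter at most $|\Ad u-\id|$. This proves \eqref{metric}.

Let $\alpha$ be a pointwise inner automorphism of $A\otimes\cK$. Lemma \ref{approx}
gives unitaries $u_m$ with $|\alpha-\Ad u_m|\to0$. By \eqref{metric}, the $\bar u_m$
converge in $\PU(Q)$ to an element $\rho(\alpha)$ that depends only on $\alpha$. The
map $\rho$ is a continuous homomorphism, and
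\begin{equation}\label{rho}
|\alpha-\Ad u|\le2\,d(\rho(\alpha),\bar u).
\end{equation}

Let $g_{ij}$ be a pointwise inner cocycle of $\cA\otimes\cK$. By \eqref{PU}, the
$\PU(Q)$-bundle induced by $\rho$ reduces to $\PU(H)$. Since the $X_i$ are
contractible, we can write
$$
\rho(g_{ij})=v_i\,c_{ij}\,v_j^{-1}\quad\text{in }\PU(Q),
$$
with a $\PU(H)$-cocycle $c_{ij}$ and continuous maps $v_i\colon X_i\to\U(Q)$.
Approximate the $v_i$ within $4^{-n}/8$ by continuous maps
$u_i\colon X_i\to\U(M(I))$, where $I=J\otimes\cK\in\fF$. Then
$$
g'_{ij}=\Ad u_i\circ(\id_J\otimes\Ad c_{ij})\circ\Ad u_j^*
$$
is an $\Aut(I)$-valued cocycle, and \eqref{rho} gives $|g_{ij}(x)-g'_{ij}(x)|<4^{-n}$
for each $x$.

Both cocycles are norm-continuous. So for each $x$ there is a member of $\fF$ on which
this inequality holds in the operator norm throughout a neighborhood of $x$. By
compactness, we can shrink $I$ within $\fF$ so that it holds on $I$ for all $x$. Lemma
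\ref{close} now identifies $\mathcal J\otimes\cK$ with $J\otimes\cK_\delta$, where
$\delta$ is the class of $c_{ij}$.
\end{proof}

\begin{corollary}\label{series}
Let $\cA$ be a norm bundle. If $\cA$ is pointwise inner with separable fiber, or if
$X$ is simply connected, then $\bK(\cA)\in\fL(X)$.
\end{corollary}

\begin{proof}
In the first case, define an increasing transfinite sequence of ideals $A_\nu$ with
$A_0=0$. Take for $A_{\nu+1}/A_\nu$ the ideal that Proposition \ref{ideal} provides in
$A/A_\nu$, and at limit ordinals take closures of unions. The sequence reaches $A$.
Each subquotient represents an elementary system $K(J)\otimes\KU_\delta$, and $\fL(X)$
is closed under extensions and colimits.

In the second case, choose a finite atlas whose transition functions have relatively
compact ranges. They generate a separable subgroup of $\Aut(A)$. So $A$ is the directed
union of its separable subalgebras invariant under this subgroup. Each of them defines
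a norm bundle, which is pointwise inner because $X$ is simply connected. Apply the
first case and pass to the colimit.
\end{proof}

\subsection{Reduction to finite length}

The following argument uses the ghost lemma in the manner of \cite{Ch}.

\begin{proposition}\label{finite}
If $L^S\in\fL(X)$ for every set $S$, then $L\in\fU(X)$.
\end{proposition}

\begin{proof}
The systems all of whose powers lie in $\fL(X)$ form a thick subcategory
$\mathfrak P$. It contains $\fU(X)$, because
$(V\otimes\KU_\delta)^S\simeq V^S\otimes\KU_\delta$.

Choose a sequence $\delta_1,\delta_2,\dots$ in which every element of $H^3(X;\ZZ)$
occurs infinitely often. Put $L_0=L$, and let $L_m$ be the cofiber of the evaluation
map
$$
\Hom(\KU_{\delta_m},L_{m-1})\otimes\KU_{\delta_m}\longrightarrow L_{m-1},
$$
where $\Hom$ is the $\KU$-module of morphisms. The homotopy fiber of $L\to L_m$ lies in
$\fU(X)$. The map $L_{m-1}\to L_m$ kills all morphisms from shifts of
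$\KU_{\delta_m}$, and so does its $S$th power. By compactness, $M=\varinjlim_m(L_m)^S$
receives no nonzero morphism from a shift of any $\KU_\delta$. Since $L^S\in\fL(X)$,
the map $L^S\to M$ is zero.

Fix $x\in X$, and take $S$ so large that one element of $\pi_i(L_x)^S$ lists all of
$\pi_i(L_x)$, for $i=0,1$. These two elements vanish at a finite stage $m$. Thus
$L\to L_m$ is a \emph{ghost}: it is zero on the homotopy groups of the fiber at $x$.
Also $L_m\in\mathfrak P$, so the construction can be repeated. With $r=\dim X$, we
obtain a composite $\varphi\colon L\to L'$ of $2r+2$ ghosts whose homotopy fiber lies
in $\fU(X)$.

Let $x_!$ be the left adjoint of evaluation at $x$. The skeleta of $X$ give a
filtration of $L$ with $r+1$ subquotients, each a finite sum of shifts of $x_!L_x$. A
free resolution of $L_x$ refines it to a filtration with $2r+2$ subquotients, each a
sum of shifts of $x_!\KU$. A ghost kills every morphism from such a sum. By induction
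along the filtration, $\varphi=0$. Hence $L$ is a retract of the homotopy fiber of
$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm 2)}]
Case (b) follows from Corollary \ref{series} and Lemma \ref{neeman}.

In case (a) the bundle is trivial on the $1$-skeleton. It therefore extends to the
simply connected complex obtained by coning off this skeleton. Restriction preserves
projective unipotence, so we may assume that $X$ is simply connected. Corollary
\ref{series} for $\Pi\cA$, together with \eqref{power}, shows that all powers of
$\bK(\cA)$ lie in $\fL(X)$. Now apply Proposition \ref{finite}.
\end{proof}

\section{Application: higher twists of $K$-theory}

In this section we make the criterion explicit for the systems $\KU_\tau$, and in
particular for the elements of $\GBr(X)$.

\begin{definition}
A twist $\tau\in\Tw(X)$ is a \emph{norm twist} if $\KU_\tau$ is represented by a
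pointwise inner norm bundle $\cA$ with separable fiber.
\end{definition}

In this case $K_*(\Gamma\cA)$ is the $\tau$-twisted $K$-theory of $X$. By Theorem
\ref{main} and Lemma \ref{neeman}, $\tau$ is a norm twist if and only if
$\KU_\tau\in\fL(X)$, and then $\KU_\tau$ lies in the thick subcategory generated by
the $\KU_\delta$. That subcategory is closed under tensor products and duals. So the
norm twists form a subgroup containing $H^3(X;\ZZ)$, and they are preserved by
pull-back. On a simply connected base, any twist represented by a norm bundle is a
norm twist.

The cofiber of $L\to L\otimes\QQ$ is a colimit of the systems $L/n$. Consequently
\begin{equation}\label{local}
L\otimes\QQ\in\fL(X)\ \text{ and }\ L/p\in\fL(X)\text{ for all primes }p
\quad\Longrightarrow\quad L\in\fL(X).
\end{equation}

\begin{remark}
If $H^3(X;\ZZ)=0$, then $\fL(X)$ is the category of ind-unipotent systems, which is
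equivalent to the category of modules over the ring spectrum $\KU^X$ (cf.\ \cite{M},
\S\,7). In this case $\tau$ is a norm twist exactly when restriction to a point
induces an equivalence $\Hom(\KU,\KU_\tau)\otimes_{\KU^X}\KU\simeq\KU$.
\end{remark}

\subsection{Suspensions}

Let $Y$ be a finite connected complex. Clutching identifies $\Tw(\Sigma Y)$ with the
multiplicative group $1+\widetilde K^0(Y)$. The classical twists correspond to the
line bundles.

\begin{theorem}\label{susp}
The twist $\tau$ on $\Sigma Y$ with clutching class $u$ is a norm twist if and only if
for each prime $p$ there is a line bundle $\lambda_p$ on $Y$ such that
$$
u-\lambda_p\in p\,K^0(Y).
$$
Every norm twist on $\Sigma Y$ is the sum of a classical twist and an element of
$\GBr(\Sigma Y)$.
\end{theorem}

\begin{proof}
The identity of the $\KU$-module $\KU/p$ is killed by $p$, also for $p=2$, by the
universal coefficient sequence. We use this in both directions.

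Suppose that $\tau$ is a norm twist, and put $R=\KU^Y$. The clutching map of a system
$M$ on $\Sigma Y$ with fiber $M_0$ is a morphism $c\colon M_0\to M_0\otimes R$,
natural in $M$. For a line bundle $\lambda$, put $\theta_\lambda=c-\id\otimes\lambda$.
For a finite sequence $\Lambda=(\lambda_1,\dots,\lambda_m)$, composing these maps gives
a natural morphism
$$
\theta_\Lambda\colon M_0\to M_0\otimes R^{\otimes m}.
$$

The systems on which some $\theta_\Lambda$ vanishes form a thick subcategory. Indeed,
let $M'\to M\to M''$ be a cofiber sequence, with $\theta_{\Lambda'}=0$ on $M'$ and
$\theta_{\Lambda''}=0$ on $M''$. On $M$, the map $\theta_{\Lambda''}$ factors through
$M'_0$ tensored with a power of $R$. So it vanishes after composition with
$\theta_{\Lambda'}$. This subcategory contains every $\KU_\delta$, and therefore
$\KU_\tau$. Thus, for some line bundles $\lambda_i$,
$$
(u-\lambda_1)\otimes\dots\otimes(u-\lambda_m)=0\quad\text{in }\pi_0(R^{\otimes m}).
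$$

Assume that no factor is divisible by $p$. The universal coefficient theorem then
gives module maps $R\to\KU/p$ sending the respective factors to $1$. Hence
$1^{\otimes m}=0$ in $\pi_0((\KU/p)^{\otimes m})$. This is impossible, since the map
$W\to W\otimes\KU/p$ is split injective whenever $p$ kills the identity of $W$. So the
condition is necessary.

Conversely, suppose that the $\lambda_p$ exist. The classes $u$ and $\lambda_p$ induce
homotopic maps from $Y$ to the space of automorphisms of $\KU/p$. Thus
$\KU_\tau/p\simeq\KU_{\delta}/p$, where $\delta$ corresponds to $\lambda_p$.

For $p>\dim Y$, every line bundle $\mu$ satisfies $\mu^p\equiv1+(\mu-1)^p=1$ modulo
$p$. If $u=\lambda_p+py$, then $\det u=\lambda_p(\det y)^p$, so $\det u\equiv u$ modulo
$p$. An element of a finitely generated abelian group that is divisible by all large
primes is torsion. Hence $u-\det u$ is torsion, and $\KU_\tau\otimes\QQ$ is
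elementary. By \eqref{local}, $\tau$ is a norm twist.

Finally, $u/\det u$ is congruent to $1$ modulo the finite ideal of torsion elements of
$K^0(Y)$, so it has finite order.
\end{proof}

\begin{corollary}\label{moore}
Let $n\ge2$. No nonzero twist on $S^{2n+1}$ is represented by a norm bundle. An
element of $\GBr(S^{2n}\cup_ke^{2n+1})=\ZZ/k$ is represented by a norm bundle if and
only if it is divisible by every prime divisor of $k$.
\end{corollary}

\begin{proof}
Take $Y=S^{2n}$ or $Y=S^{2n-1}\cup_ke^{2n}$. Then $\widetilde K^0(Y)$ is $\ZZ$ or
$\ZZ/k$, with zero multiplication, and all line bundles on $Y$ are trivial.
\end{proof}

For example, the class of order two on $S^4\cup_4e^5$ is a norm twist, and the class
of order two on $S^4\cup_2e^5$ is not. It also follows that for $k>1$ the map
$\B G_k\to\BBU_\otimes$ of Remark \ref{AP} is not induced by any norm-continuous action
of $G_k$ on a $C^*$-algebra.

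\subsection{Products}

\begin{proposition}\label{prod}
A twist $\tau$ on a product $X'\times X''$ of finite connected complexes is a norm
twist if and only if its restrictions to $X'$ and $X''$ are.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. Subtracting the pull-backs of the two restrictions, we
may assume that both vanish. Let $f$ be the projection to $X'$, let $R=\KU^{X''}$, and
let $M=f_*\KU_\tau$, a system of $R$-modules. The natural map
$$
f^*M\otimes_R\KU\longrightarrow\KU_\tau
$$
is an equivalence, since $\KU_\tau$ is trivial on each slice $\{x\}\times X''$. By the
bar construction, its source lies in the localizing subcategory generated by $f^*M$.
The system $M$ is the limit, over the finite complex $X''$, of the restrictions of
$\KU_\tau$ to the slices $X'\times\{x\}$. Each of these is trivial. Hence
$M\in\fU(X')$ and $\KU_\tau\in\fL(X'\times X'')$.
\end{proof}

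In dimensions at most four all twists are classical. So on any finite product of such
complexes \emph{every} twist is a norm twist. This covers the higher twists of
infinite order on $S^2\times S^3$. It also covers the whole group
$\GBr(S^2\times(S^2\cup_pe^3))\cong(\ZZ/p)^2$ for a prime $p$, although by Corollary
\ref{moore} the smash product of these two factors has no nonzero norm twist.

\subsection{Simply connected complexes}

For a local system on a simply connected space $E$, each map $S^n\to E$ with $n\ge2$
gives a monodromy operator of degree $n-1$ on the homotopy groups of the fiber. Call
the system \emph{nil} if all these operators are locally nilpotent. Nil systems form a
localizing subcategory. Write $\KU_\QQ=\KU\otimes\QQ$.

\begin{lemma}\label{nil}
Let $E$ be a simply connected rational space with $\dim_\QQ\pi_*(E)<\infty$. Every nil
system $M$ of $\KU_\QQ$-modules on $E$ lies in the localizing subcategory generated by
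the constant system $\KU_\QQ$.
\end{lemma}

\begin{proof}
We use induction on $\dim\pi_*(E)$; the case of a point is clear. A line in the top
homotopy group gives a principal fibration $f\colon E\to E'$ with fiber $F=K(\QQ,n)$,
and $f$ is surjective on homotopy groups. Let $a\colon F\times E\to E$ be the action.

Systems of rational spectra on $F$ are modules over $R=C_*(\Omega F;\QQ)$, the free
graded commutative algebra on a generator $t$ of degree $n-1$. For such a system $W$,
put $W*M=a_!(W\boxtimes M)$, where $a_!$ is the left adjoint of pull-back. This functor
of $W$ preserves colimits. We have $R*M=M$, and base change for
$F\times E\simeq E\times_{E'}E$ gives $\QQ*M=f^*f_!M$.

Since $R$ generates its modules, $f^*f_!M$ lies in the localizing subcategory
generated by $M$, and so is nil. Spheres in $E'$ lift to $E$, so $f_!M$ is nil. By
induction, $\QQ*M$ lies in the required subcategory. It remains to build $M$ from
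$\QQ*M$.

If $n$ is even, $R$ is an extension of $\QQ$ by a shift of $\QQ$, and we are done. If
$n$ is odd, then $R=\QQ[t]$, and the homotopy fiber of $R\to R[t^{-1}]$ lies in the
localizing subcategory generated by $\QQ$. On a fiber of $R*M=M$, the element $t$ acts
up to sign as the monodromy along $S^n\to F\to E$. Hence $R[t^{-1}]*M=0$, and we are
done again.
\end{proof}

\begin{theorem}\label{index}
Let $X$ be a finite simply connected complex. The norm twists form a subgroup of
finite index in the group of twists whose pull-back along every map $S^n\to X$ with
$n\ge4$ is zero.
\end{theorem}

\begin{proof}
Even-dimensional spheres have no nonzero twists, so the inclusion follows from
Corollary \ref{moore}. The group $\Tw(X)$ is finitely generated. It therefore suffices
to show that each $\tau$ in the larger group has a positive multiple which is a norm
twist. Subtracting a classical twist, we may assume that $\tau\colon X\to\BBU_\otimes$
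is zero on all homotopy groups. Put $L=\KU_\tau$.

The system $L\otimes\QQ$ is classified by a map from $X$ to
$(\BBU_\otimes)_\QQ\simeq\prod_{j\ge1}K(\QQ,2j+1)$. Let $E$ be the Postnikov section of
$X_\QQ$ in degrees at most $\dim X$. The map $H^*(E;\QQ)\to H^*(X;\QQ)$ is surjective,
so the classifying map extends to $E$. The extension is zero on homotopy groups, and so
it classifies a nil system. Lemma \ref{nil} gives $L\otimes\QQ\in\fL(X)$.

By Lemma \ref{neeman}, the map $L\to L\otimes\QQ$ factors through a compact object
$M\in\fU(X)$. For compact $W$ we have $[W,L\otimes\QQ]=[W,L]\otimes\QQ$. Clearing
denominators, we find $N\ge1$ such that $N\cdot\id_L$ factors through $M$. Then
multiplication by $N^m$ on $\KU_{m\tau}$ factors through $M^{\otimes m}\in\fU(X)$. So
for every $m\geq1$, the systems $\KU_{m\tau}\otimes\QQ$ and $\KU_{m\tau}/p$ with
$p\nmid N$ lie in $\fL(X)$.

Now let $p\mid N$. The space of automorphisms of $\KU/p$ has finite homotopy groups, so
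there are only finitely many systems on $X$ with this fiber. Hence
$\KU_{a\tau}/p\simeq\KU_{b\tau}/p$ for some $a<b$, and $\KU_{m\tau}/p$ is constant
whenever $b-a$ divides $m$. Choose $m\geq1$ with this property for all $p\mid N$. By
\eqref{local}, $m\tau$ is a norm twist.
\end{proof}

\end{document}
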